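# A Negative Answer to the Cantor Bundle Problem for Tiling Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a tiling of a homogeneous space with finite local complexity under a connected Lie group $G$. When $G=\mathbb R^d$, Sadun and Williams proved that its hull is a Cantor bundle over a torus. Sadun asked in 2003 whether the hull is a Cantor bundle over a compact manifold in general. We show that it is not, even up to homotopy equivalence and finite covers. For rigid motions of $\mathbb R^d$, a bundle structure forces the statistical symmetry group to be crystallographic. This excludes the pinwheel and Penrose tilings, and it is the only obstruction for strictly ergodic tilings with finitely many orientations. Counterexamples are also built in every symmetric space of noncompact type and in every nonabelian simply connected nilpotent Lie group with a lattice. In irreducible spaces of higher rank, the hull is a Cantor bundle exactly when it has a periodic factor.

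## 1. Main Results

Let $G$ be a connected Lie group, $K$ a maximal compact subgroup, and $X=G/K$ with an invariant Riemannian metric. Let $\mathcal T$ be a tiling of $X$ with finite local complexity (FLC) under $G$. Its hull $\Omega$ is the closure of its $G$-orbit (definition 1). Locally, $\Omega$ is the product of an open subset of $G$ by a totally disconnected compact set. For $G=\mathbb R^d$ these charts can be assembled into a fiber bundle over a torus [SW03]. A bundle with such a fiber is called a *Cantor bundle* (definition 3). For general $G$, Sadun [Sa03, section 4] raised two questions.

- **(Q1)** Is $\Omega$ a Cantor bundle over a compact manifold?
- **(Q2)** Is that manifold the quotient of $G$ by a cocompact subgroup?

Both are answered here in the negative.

Consider first the group $G=\mathbb R^d\rtimes SO(d)$ of rigid motions. If $\mu$ is a translation invariant probability measure on $\Omega$, its *statistical symmetry group* is
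$$R(\mu)=\{k\in SO(d): k_*\mu=\mu\}.$$
A subgroup of $SO(d)$ is *crystallographic* if it preserves a lattice of $\mathbb R^d$. Such a subgroup is finite.

**Theorem 1.** *Let $\mathcal T$ be a tiling of $\mathbb R^d$ with FLC under rigid motions. Let $\mu$ be a probability measure on $\Omega$ that is invariant and ergodic under translations.*

*(i) If $\Omega$ is homotopy equivalent to a Cantor bundle, then $R(\mu)$ is crystallographic.*

*(ii) If a connected finite cover of $\Omega$ is homotopy equivalent to a Cantor bundle, then $R(\mu)$ is finite.*

There is a converse when the tiles have finitely many orientations. Let $\Omega_t\subset\Omega$ be the closure of the translation orbit of $\mathcal T$, and let $P=\{k\in SO(d):k\Omega_t=\Omega_t\}$ be its point group.

**Theorem 2.** *Assume that $\mathcal T$ has FLC under translations, and that $\Omega_t$ is minimal and uniquely ergodic. The following are equivalent for the hull $\Omega$ under rigid motions.*

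*(i) $\Omega$ is homotopy equivalent to a Cantor bundle.*

*(ii) $P$ is crystallographic.*

*(iii) $\Omega$ is a Cantor bundle over $G/\Delta$ for a cocompact lattice $\Delta\subset G$.*

**Corollary 1.** *The hulls under rigid motions of the Penrose, Ammann–Beenker and pinwheel tilings are not homotopy equivalent to Cantor bundles. For the pinwheel tiling, the same holds for every connected finite cover of the hull.*

*Proof.* The first two tilings satisfy the hypotheses of theorem 2, and their point groups contain rotations of order $10$ and $8$ [BG13]. The pinwheel hull has a unique translation invariant probability measure $\mu$ [Ra95, FR14], so that $R(\mu)=SO(2)$. ∎

Outside Euclidean space, counterexamples are provided by model sets with a generic window.

**Theorem 3.** *Let $G$ be either*

*(a) the identity component of the isometry group of a symmetric space of noncompact type, or*

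*(b) a nonabelian simply connected nilpotent Lie group whose Lie algebra has a basis with algebraic structure constants.*

*Then $X$ has a repetitive tiling with FLC such that no connected finite cover of its hull is homotopy equivalent to a Cantor bundle.*

Case (a) includes all hyperbolic spaces. By Malcev's criterion, case (b) includes every nonabelian simply connected nilpotent group with a lattice. For most irreducible symmetric spaces, the hulls that are Cantor bundles can be described completely.

**Theorem 4.** *In case (a), assume that $X$ is irreducible of rank at least $2$, a quaternionic hyperbolic space of quaternionic dimension at least $2$, or the octonionic hyperbolic plane. The following are equivalent for the hull $\Omega$ of any tiling of $X$ with FLC.*

*(i) $\Omega$ is homotopy equivalent to a Cantor bundle.*

*(ii) There is a continuous $G$-equivariant map $\Omega\to G/\Delta$ for a cocompact lattice $\Delta\subset G$.*

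*(iii) $\Omega$ is a Cantor bundle over $G/\Delta$ for a cocompact lattice $\Delta\subset G$.*

Finally, (Q2) can fail even when the answer to (Q1) is positive.

**Theorem 5.** *Let $G$ be the group of maps $z\mapsto az+b$, with $a>0$ and $b\in\mathbb R$, acting on the hyperbolic plane. There is a repetitive tiling with FLC under $G$ whose hull is a Cantor bundle over a closed surface of genus $3$, but over no quotient of $G$ by a closed subgroup.*

*Idea of the proofs.* A bundle structure produces a regular covering of $\Omega$ on which $G$ acts properly and cocompactly, called a *coupling* (section 4). Its deck group is quasi-isometric to $G$. In the Euclidean case, averaging against $\mu$ turns this quasi-isometry into a linear map, and so produces a lattice preserved by $R(\mu)$. For a generic model set, every coupling descends to the homogeneous space $(G\times H)/\Gamma$ of the cut and project scheme, where it is excluded by an algebraic argument.

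These results do not classify all Lie groups for which (Q1) has a positive answer. General solvable groups, in particular, are not treated.

## 2. Historic Background

Williams [Wi74] conjectured that expanding attractors are Cantor bundles over manifolds, and Farrell and Jones [FJ80] found a counterexample. Interest in the conjecture returned when Anderson and Putnam [AP98] described the hulls of substitution tilings as inverse limits of the same kind. Sadun and Williams [SW03] then proved it for all tilings of $\mathbb R^d$ with FLC under translations. Their theorem reduces the topology of these hulls to that of $\mathbb Z^d$-subshifts.

The inverse limit description was soon extended to rigid motions [ORS02] and to general Lie groups [BG03, Sa03]. The bundle structure was not. Sadun and Williams point out that their method does not apply to the pinwheel tiling. They also observe that their rational deformation of the Penrose tiling has to break its tenfold symmetry. Theorem 1 shows that this difficulty is a homotopy invariant of the hull under rigid motions. More recently, Hansen [Ha24, appendix B] worked towards an extension of the Sadun–Williams theorem to nilpotent groups with a lattice, and left it as a conjecture. By theorem 3 the theorem extends to none of the nonabelian ones.

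The closest earlier work on hulls under rigid motions is the homeomorphism invariant of Ormes, Radin and Sadun [ORS02], built from the relative orientations of tiles, and the study of rotational hulls by Hunton and Walton [HW21]. Finite regular covers of translational hulls are classified in [GLS26].

Several known ideas enter the proofs. Topological couplings are due to Gromov [Gr93]. The averaged matrix of section 5 is the Ruelle–Sullivan map of [KP06], used for homeomorphisms of hulls in [JS18]. The positive part of theorem 2 is an equivariant form of the deformation in [SW03]. Model sets in Lie groups are studied in [BHP18, Ma20], and the general position of the window is a form of the small boundary property [Li95]. The descent argument of section 6 adapts the method used for cocycles on shift spaces by Schmidt [Sc95], Chung and Jiang [CJ17] and Cohen [Co17]. Theorem 4 is a topological counterpart of Furman's measure equivalence rigidity [Fu99], whose relevance to model sets in higher rank was noticed by Björklund and Hartnick (see [HS25]).

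## 3. A Mathematical Reminder

The space $X$ is diffeomorphic to a Euclidean space, and $K$ is connected. The base point of $X$ is denoted $o$, and the universal covering group of $G$ is denoted $\widetilde G$. The kernel $N$ of $\widetilde G\to G$ is central and finitely generated. All actions are continuous and on the left.

### 3.1 Tilings and their hulls

**Definition 1.**

(i) A *tile* is a compact subset of $X$, equal to the closure of its interior, with a label and a marked point called its *puncture*. A *tiling* is a locally finite cover of $X$ by tiles with disjoint interiors. A *patch* is a finite set of tiles of a tiling.

(ii) A tiling has *FLC under $G$* if its tiles have bounded diameter and, for each $r$, its patches of diameter at most $r$ fall into finitely many classes under $G$.

(iii) Two tilings are close if they agree on a large ball around $o$ after one of them is moved by an element of $G$ close to $1$. The *hull* is the closure of the $G$-orbit. The tiling is *repetitive* if its hull is minimal.

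In all cases considered here, either $K$ is trivial, or $G$ acts faithfully and $X$ has nonpositive curvature. A patch covering a large ball then has a finite stabilizer. Indeed, in the second case the identity component of this compact stabilizer fixes pointwise a totally geodesic submanifold containing all the punctures of the patch. If this submanifold were proper, a normal geodesic issued from a central puncture would reach points of the ball far from every puncture.

**Definition 2.** A *$G$-solenoid* is a compact connected metrizable $G$-space with the following property. Each point lies in a totally disconnected compact subset $T$ such that, for some open neighborhood $U$ of $1$ in $G$, the map $(u,t)\mapsto ut$ is a homeomorphism from $U\times T$ onto an open set. Such an open set is called a *box*.

The hull of a tiling with FLC is a $G$-solenoid [BG03, Sa03]. For $T$ one takes the set of tilings in the hull that agree with the given one on a large ball.

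By homotopy lifting, $\widetilde G$ acts on every covering space of a $G$-space, and commutes with the deck transformations.

**Lemma 1.** *Let $\widehat\Omega$ be a covering space of a $G$-solenoid, $J$ a compact space and $F:J\times[0,1]\to\widehat\Omega$ a continuous map. There is a unique continuous map $a:J\times[0,1]\to\widetilde G$ with $a(p,0)=1$ and $F(p,t)=a(p,t)F(p,0)$.*

*Proof.* Stabilizers are discrete, so $a$ is unique along each path. By uniqueness of lifts it suffices to construct $a$ for the solenoid itself.

Each point of $J$ has a neighborhood $V$ and a subdivision $0=t_0<\dots<t_m=1$ such that $F(V\times[t_i,t_{i+1}])$ lies in a box $U_i\times T_i$. Take $U_i$ small enough to be viewed inside $\widetilde G$. The $T_i$-coordinate of $F$ does not depend on $t$, because $T_i$ is totally disconnected. If $u_i$ is the $U_i$-coordinate, set inductively
$$a(p,t)=u_i(p,t)\,u_i(p,t_i)^{-1}a(p,t_i),\qquad t_i\le t\le t_{i+1}.$$
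These local solutions agree by uniqueness. ∎

**Remark 1.** Let $\Omega_1$ be a connected cover of degree $m$ of a $G$-solenoid. The group $N$ preserves each fiber, so its $m!$-th powers act trivially. Hence $\Omega_1$ is a $G_1$-solenoid for a connected finite covering group $G_1$ of $G$.

### 3.2 Cantor bundles

**Definition 3.** A *Cantor bundle* is a locally trivial bundle $E\to B$ whose fiber $C$ is compact, metrizable and totally disconnected, and whose base is a compact connected manifold or polyhedron.

The transition maps of such a bundle are locally constant. Therefore $E=(\widetilde B\times C)/\pi_1(B)$ for some action of $\pi_1(B)$ on $C$.

**Lemma 2.** *Let $f$ be a continuous map from a $G$-solenoid to a closed connected manifold. Assume that each point lies in a box $U\times T$ on which $f(ut)=F(u)$, where $F$ is an open embedding. Then $f$ is a Cantor bundle.*

*Proof.* Fix a point $y$ of the manifold. The fiber $f^{-1}(y)$ is covered by finitely many open sets $V_i\times T_i$ on which $f$ is the projection onto a neighborhood $V_i$ of $y$. The sets $\{y\}\times T_i$ are compact and open in the fiber, so they can be made disjoint by replacing the $T_i$ with clopen subsets. By compactness, for a small neighborhood $V$ of $y$, the sets $V\times T_i$ are disjoint and cover $f^{-1}(V)$. ∎

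### 3.3 Cut and project schemes

**Definition 4.** A *scheme* for $G$ consists of a connected Lie group $H$ and a cocompact lattice $\Gamma\subset G\times H$ whose projection to $H$ is injective and has dense image $\Gamma_H$.

**Lemma 3.** *Each group in theorem 3 has a scheme in which the quotient of $H$ by its center is not compact.*

*Proof.* (a) Here $G=\prod G_i$, with each $G_i$ simple, noncompact and centerless. Each $G_i\times G_i$ contains an irreducible cocompact lattice $\Gamma_i$ ([BH78], see [Mo15, section 18.7]). Its projections to the two factors are injective and dense [Rag72, chapter V]. Take $H=G$ and $\Gamma=\prod\Gamma_i$.

(b) The Lie algebra is $\mathfrak g=\mathfrak g_k\otimes_k\mathbb R$ for a number field $k\subset\mathbb R$. Enlarging $k$ if necessary, assume $k\ne\mathbb Q$. Then
$$\mathfrak g_k\otimes_{\mathbb Q}\mathbb R=\mathfrak g\oplus\mathfrak h,\qquad \mathfrak h=\bigoplus_v\mathfrak g_k\otimes_k k_v,$$
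where $v$ runs over the other archimedean places of $k$. The simply connected group $H$ with Lie algebra $\mathfrak h$ is nilpotent and nonabelian, so it is not compact modulo its center.

By Malcev's theorem [Rag72, chapter II], $G\times H$ has a cocompact lattice $\Gamma\subset\exp\mathfrak g_k$. It projects injectively to $H$, since $k\to k_v$ is injective. Its image in $H/[H,H]$ is dense, because every subgroup of finite index in the ring of integers of $k$ is dense in $\prod_v k_v$. A subgroup of $H$ with dense image in $H/[H,H]$ is dense, by induction on the nilpotency class. ∎

**Lemma 4.** *Given a scheme, let $n=\dim H$. There is a compact set $W\subset H$ with nonempty interior such that each coset $h\Gamma_H$ meets $\partial W$ in at most $n$ points.*

*Proof.* Choose a proper smooth embedding $e:H\to\mathbb R^m$. For $p$ in the space $\mathcal P$ of polynomials of degree at most $n$ on $\mathbb R^m$, set
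$$F_p=|e|^{2n+2}+p\circ e .$$
Let $\gamma_0,\dots,\gamma_n\in\Gamma_H$ be distinct. Elements of $\mathcal P$ can take arbitrary values at $n+1$ distinct points. So the map $(h,p)\mapsto(F_p(h\gamma_i))_i$ is a submersion from $H\times\mathcal P$ to $\mathbb R^{n+1}$. Its zero set has dimension $\dim\mathcal P-1$, and therefore projects to a null subset of $\mathcal P$.

Choose $p$ outside these countably many null sets, with $F_p(1)<0$. Then $W=\{F_p\le0\}$ has the required properties. ∎

## 4. Couplings of Tiling Spaces

### 4.1 From bundles to couplings

**Definition 5.** Let $Y$ be a compact metrizable $G$-space and $\Lambda$ a discrete group. An *equivariant $\Lambda$-bundle* is a principal $\Lambda$-bundle $\widehat Y\to Y$ with a lift of the $G$-action that commutes with $\Lambda$. It is a *coupling* if $G$ acts properly and cocompactly on $\widehat Y$.

The pull-back of a coupling by an equivariant map $Y'\to Y$ of compact spaces is a coupling, because the map $\widehat Y'\to\widehat Y$ is proper.

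**Proposition 1.** *A $G$-solenoid $\Omega$ that is homotopy equivalent to a Cantor bundle has a coupling.*

*Proof.* Let $f:\Omega\to(\widetilde B\times C)/\Lambda$ be a homotopy equivalence, with $\Lambda=\pi_1(B)$. Let $\widehat\Omega\to\Omega$ be the pull-back of the principal bundle $\widetilde B\times C$. The induced map $\hat f:\widehat\Omega\to\widetilde B\times C$ is proper. It is also a homotopy equivalence, since coverings are fibrations. Let $\hat f'$ be a homotopy inverse.

Let $c:\widehat\Omega\to C$ be the second coordinate of $\hat f$. Fix $b_0\in\widetilde B$ and set $s(y)=\hat f'(b_0,y)$ for $y\in C$. As $C$ is totally disconnected, $c$ is constant along paths and $c\circ s=\mathrm{id}$. The first step is to show that
$$m:\widetilde G\times C\longrightarrow\widehat\Omega,\qquad m(g,y)=g\,s(y),$$
is a homeomorphism.

By lemma 1 the path components of $\widehat\Omega$ are the $\widetilde G$-orbits. They correspond under $\hat f$ to the sets $\widetilde B\times\{y\}$. They are thus the fibers of $c$, and they are simply connected. In particular $m$ is onto.

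If $g\,s(y)=s(y)$, a path from $1$ to $g$ gives a loop at $s(y)$. Apply lemma 1 to a contraction of this loop with fixed endpoints. The endpoint $a(p,1)$ then moves from $g$ to $1$ inside a discrete stabilizer, so $g=1$. Hence $m$ is injective.

Let $D\subset\widetilde B$ be a compact set that can be contracted to $b_0$ in $\widetilde B$, and let $J=\hat f^{-1}(D\times C)$. The inclusion of the compact set $J$ is homotopic to $\hat f'\hat f|_J$, and hence to $s\circ c|_J$. Lemma 1 gives a continuous map $a:J\to\widetilde G$ with $x=a(x)\,s(c(x))$. The interiors of such sets $J$ cover $\widehat\Omega$, so $m^{-1}$ is continuous.

It remains to pass from $\widetilde G$ to $G$. Since $N$ acts trivially on $\Omega$, each $x\in\widehat\Omega$ determines a homomorphism $\rho_x:N\to\Lambda$ by $nx=\rho_x(n)x$. As $N$ is finitely generated, $\rho_x$ is locally constant in $x$. It satisfies
$$\rho_{gx}=\rho_x,\qquad \rho_{\lambda x}=\lambda\rho_x\lambda^{-1}.$$
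The conjugacy class of $\rho_x$ is thus locally constant on the connected space $\Omega$, and so it is constant.

Fix a value $\rho$, and let $\Lambda_\rho$ be the centralizer of $\rho(N)$. The set $\{x:\rho_x=\rho\}$ is a principal $\Lambda_\rho$-bundle over $\Omega$. It has the form $\widetilde G\times C_\rho$, with $C_\rho$ clopen in $C$. Its quotient by $N$ is $G\times C_\rho$, which is a coupling with group $\Lambda_\rho/\rho(N)$. ∎

**Remark 2.** An equivalence between the groupoid $G\ltimes\Omega$ and the groupoid of an action of a discrete group on a compact space is also a coupling. The proofs below show that the hulls in corollary 1 and theorem 3 have no coupling. Their groupoids are therefore not equivalent to any such action, and in particular to no subshift over any group.

### 4.2 An example: a tiling for the affine group

This section proves theorem 5. It relies on the description of regular hyperbolic tessellations by substitutions, developed by Goodman-Strauss [GS09].

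Let $\tau$ be the golden mean and $\lambda=\tau^2$. Consider the substitution $a\mapsto baa$, $b\mapsto ba$. With the lengths $w_a=\tau$ and $w_b=1$, it multiplies lengths by $\lambda$.

Tile each strip $\lambda^k\le\operatorname{Im}z\le\lambda^{k+1}$, $k\in\mathbb Z$, by rectangles of types $a$ and $b$, of widths $\lambda^kw_a$ and $\lambda^kw_b$. Require that the lower side of each rectangle be divided, according to the substitution, into upper sides of rectangles, called its children. Such a tiling exists: take an infinite ascending sequence of rectangles of type $a$, each the middle child of the next, together with all their descendants.

Puncture the rectangles at their centers. Join each center by Euclidean segments to the centers of its two horizontal neighbors, of its children, and of the first child of its right neighbor. This triangulates the half-plane. The rectangles of type $b$ are exactly the first children. Counting horizontal, upward and downward edges, the vertices of types $a$ and $b$ have degrees
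$$2+1+4=7\qquad\text{and}\qquad 2+2+3=7 .$$
The triangulation is thus isomorphic to the regular one of degree $7$. Hence it covers the triangulation with $24$ vertices of Klein's surface $\Sigma$, of genus $3$. Label each rectangle by the image of its center.

The labeled tiling has FLC under $G$. Let $\Omega$ be a minimal subset of its hull. For $\omega\in\Omega$ the labels define a map $F_\omega$ from the half-plane to $\Sigma$, affine on each triangle. It is a local homeomorphism, it is determined locally by $\omega$, and $F_{g\omega}=F_\omega\circ g^{-1}$. By lemma 2, the map $\omega\mapsto F_\omega(o)$ is a Cantor bundle over $\Sigma$.

If $\Omega$ were a Cantor bundle over $G/\Delta$, this base would have dimension $2$, so $\Delta$ would be a cocompact lattice. This is impossible, since $G$ is not unimodular. ∎

## 5. Proof of theorems 1 and 2

### 5.1 Proof of theorem 1

To allow for finite covers, let $r:K_1\to SO(d)$ be a connected finite covering group, and let $G_1=\mathbb R^d\rtimes K_1$.

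**Proposition 2.** *Let $Y$ be a compact metrizable $G_1$-space with a coupling. Let $\mu$ be a probability measure on $Y$ that is invariant and ergodic under $\mathbb R^d$. Then $\{r(k):k_*\mu=\mu\}$ is crystallographic.*

*Proof.* Let $\widehat Y$ be the coupling and $\Lambda$ its group. By lemma 6 and theorem 8(i) of the appendix, $\Lambda$ has a normal subgroup $\Lambda_0$ of finite index that can be identified with $\mathbb Z^d$. The finite group $F=\Lambda/\Lambda_0$ acts on $\Lambda_0$ by conjugation, through a homomorphism $\alpha:F\to GL_d(\mathbb Z)$. The compact space $Y'=\widehat Y/\Lambda_0$ is an equivariant $F$-bundle over $Y$.

*Step 1: the averaged matrix.* Call a continuous map $h:\widehat Y\to\mathbb R^d$ a *height* if $h(nx)=n+h(x)$ for all $n\in\Lambda_0$. An example is $h(x)=\sum_n\chi(n^{-1}x)\,n$, where $\chi$ is continuous with compact support and $\sum_n\chi(n^{-1}x)=1$. The function
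$$c(v,x)=h(vx)-h(x),\qquad v\in\mathbb R^d,$$
is a continuous cocycle defined on $Y'$. For a translation invariant probability measure $\nu$ on $Y'$, set
$$A_\nu v=\int_{Y'}c(v,x)\,d\nu(x).$$
This is additive and continuous in $v$, hence linear. It does not depend on $h$, because two heights differ by a continuous function on $Y'$.

*Step 2: $A_\nu$ is invertible if $\nu$ is ergodic.* Apply lemma 6 to the coupling $\widehat Y\to Y'$. Its map $\ell$ is at bounded distance from $h$. So there are $a,b>0$ such that
$$|c(v,x)|\ge a|v|-b\qquad\text{for all }v,x .$$
Fix $v$. By Birkhoff's theorem, $\lim_j c(jv,x)/j$ exists almost everywhere and has integral $A_\nu v$. For $w\in\mathbb R^d$, the difference
$$c(jv,wx)-c(jv,x)=c(w,(jv)x)-c(w,x)$$
is bounded in $j$. The limit is therefore invariant under all translations, and equals $A_\nu v$ almost everywhere. It follows that $|A_\nu v|\ge a|v|$.

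*Step 3: covariance.* If $k\in K_1$, then $x\mapsto h(kx)$ is a height, and $vk=k\,(r(k)^{-1}v)$ in $G_1$. If $\lambda\in\Lambda$ has class $f\in F$, then $x\mapsto\alpha(f)^{-1}h(\lambda x)$ is a height. Computing $A_\nu$ with these two heights gives
$$A_{k_*\nu}=A_\nu\,r(k)^{-1},\qquad A_{f_*\nu}=\alpha(f)A_\nu. \tag{1}$$

*Step 4: the lattice.* Let $\bar\mu$ be the lift of $\mu$ to $Y'$ that is uniform on the fibers. The invariant lifts of $\mu$ form a nonempty compact convex set. Since $\mu$ is ergodic, an extreme point $\nu$ of this set is ergodic.

The average over $F$ of any lift is $\bar\mu$. Hence every ergodic lift is absolutely continuous with respect to $|F|^{-1}\sum_f f_*\nu$. Distinct ergodic measures are mutually singular, so every ergodic lift is one of the measures $f_*\nu$.

If $k_*\mu=\mu$, then $k_*\nu$ is an ergodic lift, so $k_*\nu=f_*\nu$ for some $f\in F$. By (1),
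$$r(k)^{-1}=A_\nu^{-1}\alpha(f)A_\nu .$$
Thus $r(k)$ preserves the lattice $A_\nu^{-1}\mathbb Z^d$, which does not depend on $k$. ∎

**Proof of theorem 1.** Part (i) follows from propositions 1 and 2.

For (ii), let $\Omega_1$ be the cover and $m$ its degree. By remark 1 and proposition 1, $\Omega_1$ has a coupling for a group $G_1$ as above. As in step 4, $\mu$ has an ergodic lift $\nu$ to $\Omega_1$. Every lift is bounded above by $m$ times the uniform lift, so there are at most $m$ ergodic lifts. The group $r^{-1}(R(\mu))$ permutes them, and a subgroup of finite index fixes $\nu$. This subgroup is finite by proposition 2. ∎

### 5.2 Proof of theorem 2

The implication (iii)⇒(i) is trivial. The invariant measure of $\Omega_t$ is ergodic and is fixed by $P$, so (i)⇒(ii) follows from theorem 1.

Assume that $P$ preserves a lattice $L$. Let $D(\omega)$ be the set of punctures of $\omega\in\Omega_t$. Let $M\subset\mathbb R^d$ be the group generated by all the sets $D(\omega)-D(\omega)$. It is invariant under $P$. It is finitely generated, because any two punctures are joined by a chain of bounded steps, and FLC allows only finitely many such steps.

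The inclusion $\iota:M\to\mathbb R^d$ belongs to the space of equivariant homomorphisms
$$\operatorname{Hom}_P(M,\mathbb R^d)=\operatorname{Hom}_P(M,L)\otimes\mathbb R .$$
So there are equivariant homomorphisms $\sigma:M\to L\otimes\mathbb Q$ arbitrarily close to $\iota$. Once $\sigma$ is chosen, replace $L$ by $L/q$ for an integer $q$, so that $\sigma(M)\subset L$.

Choose $R$ such that every ball of radius $R$ contains a puncture. Let $\psi\ge0$ be a smooth radial function with compact support, positive on the closed ball of radius $R$. For $p\in D(\omega)$ put $\psi_p(v)=\psi(v-p)/\sum_{p'}\psi(v-p')$. Pick $p_0\in D(\omega)$ and define
$$\Phi_\omega(v)=\sum_{p\in D(\omega)}\psi_p(v)\bigl(\sigma(p-p_0)+v-p\bigr)\pmod L .$$
This does not depend on $p_0$. It therefore depends only on the punctures at bounded distance from $v$.

Since $\sum_p\nabla\psi_p=0$, for any puncture $p_1$,
$$D\Phi_\omega(v)=I+\sum_p(\sigma-\iota)(p-p_1)\otimes\nabla\psi_p(v).$$
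Take $p_1$ within $R$ of $v$. The sum then has a bounded number of terms, the gradients are uniformly bounded, and $p-p_1$ ranges over a fixed finite set. If $\sigma$ is close enough to $\iota$, every $\Phi_\omega$ is thus a local diffeomorphism.

The map $f(\omega)=\Phi_\omega(0)$ satisfies $f(\omega-v)=\Phi_\omega(v)$, and $f(k\omega)=kf(\omega)$ for $k\in P$. By lemma 2 it is a $P$-equivariant Cantor bundle $\Omega_t\to\mathbb R^d/L$.

The map $(k,\omega)\mapsto k\omega$ from $SO(d)\times\Omega_t$ to $\Omega$ is onto. By minimality, $k\Omega_t$ meets $\Omega_t$ only when $k\in P$. Hence $\Omega=SO(d)\times_P\Omega_t$. The finite group $P$ acts freely on $SO(d)$, so $f$ induces a Cantor bundle
$$\Omega\longrightarrow SO(d)\times_P(\mathbb R^d/L)=G/(L\rtimes P).$$
This proves (iii). ∎

## 6. Proof of theorem 3

Two results are stated first and proved separately. The first concerns extensions whose fibers are small outside a bounded number of bounded regions of each orbit.

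**Definition 6.** An equivariant continuous surjection $\pi:Y\to Z$ of compact metric $G$-spaces is *thin* if there is an integer $n\ge1$ with the following property. For each $\varepsilon>0$ there is a compact set $Q\subset G$ such that, for every $z\in Z$, the set
$$\{g\in G:\operatorname{diam}\pi^{-1}(g^{-1}z)\ge\varepsilon\}$$
is covered by $n$ left translates of $Q$.

**Theorem 6.** *Assume that $\dim G/K\ge2$ and that $\pi:Y\to Z$ is thin. Then every equivariant $\Lambda$-bundle $\widehat Y$ over $Y$ is the pull-back of an equivariant $\Lambda$-bundle $\widehat Z$ over $Z$. If $\widehat Y$ is a coupling, so is $\widehat Z$.*

**Theorem 7.** *Let $(H,\Gamma)$ be a scheme for $G$, and let $G_1$ be a connected finite covering group of $G$. Let $Z'$ be a finite cover of $Z=(G\times H)/\Gamma$ to which the action of $G_1$ lifts. If the $G_1$-space $Z'$ has a coupling, then $H$ is compact modulo its center.*

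### 6.1 Proof of theorem 6

**Lemma 5.** *Assume that $\dim X\ge2$. Given $n$ and a compact set $Q\subset G$, there is a compact set $Q'\subset G$ with the following property. Every union of $n$ left translates of $Q$ is disjoint from some connected set $O\subset G$ whose complement is covered by $n$ left translates of $Q'$.*

*Proof.* Using a diffeomorphism of $X$ with Euclidean space, choose smooth closed balls $B_1\subset\dots\subset B_n$ in $X$ such that $Qo\subset B_1$, and such that $gB_j\subset B_{j+1}$ whenever $gB_j$ meets $B_j$. This is possible because $G$ acts properly on $X$.

Given translates $g_iQ$, start with the balls $g_iB_1$. If two balls of a family $\{g_iB_j\}$ meet, discard one of them and replace $B_j$ by $B_{j+1}$ in the others. This does not decrease the union. After at most $n-1$ steps the balls are pairwise disjoint.

The complement of finitely many disjoint smooth closed balls in $X$ is connected, as $\dim X\ge2$. Its preimage $O$ in $G$ is connected, because $K$ is. Take for $Q'$ the preimage of $B_n$. ∎

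**Proof of theorem 6.** *Step 1: transport over short distances.* Choose a finite open cover $\{V_i\}$ of $Y$, with continuous sections $s_i$ of $\widehat Y$ over the closures $\overline{V_i}$. The transition functions are locally constant on the compact sets $\overline{V_i}\cap\overline{V_j}$. Choose $\varepsilon>0$ such that every set of diameter less than $\varepsilon$ lies in some $V_i$, and such that each transition function takes equal values at points less than $\varepsilon$ apart.

For $d(y,y')<\varepsilon$, the formula
$$\tau_{y',y}\bigl(\lambda s_i(y)\bigr)=\lambda s_i(y'),\qquad y,y'\in V_i,\ \lambda\in\Lambda,$$
defines a $\Lambda$-equivariant bijection $\widehat Y_y\to\widehat Y_{y'}$. It is independent of $i$ and depends continuously on $(y,y')$.

*Step 2: transport along the fibers of $\pi$.* Call $g\in G$ *good* for $z$ if $\operatorname{diam}\pi^{-1}(g^{-1}z)<\varepsilon$. This is an open condition on $(g,z)$, because the diameter of the fibers is upper semicontinuous. For such $g$ and for $y,y'\in\pi^{-1}(z)$, set
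$$\theta^g_{y',y}=g\circ\tau_{g^{-1}y',\,g^{-1}y}\circ g^{-1}:\widehat Y_y\to\widehat Y_{y'} .$$
Then $\theta^g_{y'',y'}\theta^g_{y',y}=\theta^g_{y'',y}$. Since the fibers of $\widehat Y$ are discrete, $\theta^g_{y',y}$ is locally constant in $g$.

Let $n$ and $Q$ be given by thinness, and $Q'$ by lemma 5. Call $O\subset G$ *admissible* for $z$ if it is connected, consists of good elements, and has its complement covered by $n$ left translates of $Q'$. Admissible sets exist by lemma 5. Any two of them meet, because $G$ is not compact. So the map
$$\theta_{y',y}=\theta^g_{y',y},\qquad g\in O,$$
depends neither on $g$ nor on $O$.

If $O$ is admissible for $z$, then $uO$ is admissible for $uz$. Therefore
$$\theta_{uy',uy}=u\,\theta_{y',y}\,u^{-1},\qquad u\in G. \tag{2}$$

*Step 3: local sections.* Fix $z_0$ and an admissible set for it. In this set choose $g_0,\dots,g_n$ such that $g_i^{-1}g_j\notin Q'^{-1}Q'$ for $i\ne j$. No left translate of $Q'$ contains two of them. Hence every admissible set, for every $z$, contains one of the $g_i$.

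All the $g_i$ remain good for $z$ in an open neighborhood $V$ of $z_0$. Among the pairs $(y,y')\in Y\times_ZY$ lying over $V$, those for which the maps $\theta^{g_i}_{y',y}$ all coincide form an open set. This set contains all the pairs over $z_0$. Since $Y\times_ZY\to Z$ is a closed map, it contains all the pairs over $V$ once $V$ is shrunk. It follows that $\theta=\theta^{g_0}$ over $V$.

Shrink $V$ again, so that $g_0^{-1}\pi^{-1}(V)$ lies in some $V_i$. Then $s(y)=g_0\,s_i(g_0^{-1}y)$ is a continuous section over $\pi^{-1}(V)$. It satisfies $\theta_{y',y}s(y)=s(y')$ whenever $\pi(y)=\pi(y')$.

*Step 4: descent.* The transition function between two such sections is continuous and constant on the fibers of $\pi$. As $\pi$ is a closed surjection, it descends to a continuous function on the corresponding open subset of $Z$. These functions define a principal $\Lambda$-bundle $\widehat Z$ with $\widehat Y=\pi^*\widehat Z$.

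The map $\widehat Y\to\widehat Z$ is a proper surjection, and its fibers are the classes of $\theta$. By (2), the action of $G$ descends to a continuous action on $\widehat Z$. Properness and cocompactness pass to the image of a proper equivariant surjection. ∎

### 6.2 Proof of theorem 7

Let $\mathcal L=\widetilde G\times\widetilde H$ be the universal covering group of $G\times H$, and let $\widetilde\Gamma$ be the preimage of $\Gamma$. A connected component of the coupling is a regular cover of a component of $Z'$. It therefore has the form $\mathcal L/\Theta$, where $\Theta$ is normal in a subgroup $\Gamma'$ of finite index in $\widetilde\Gamma$. By uniqueness of lifts, the given action of $G_1$ on this component is induced by left multiplication by $\widetilde G$.

This action is proper and cocompact, so its orbit space is compact and Hausdorff. The orbit space is $\widetilde H/\Theta_H$, where $\Theta_H$ is the projection of $\Theta$ to $\widetilde H$. Hence $\Theta_H$ is closed and cocompact. Being countable, it is discrete.

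The projection of $\widetilde\Gamma$ is dense in $\widetilde H$. So is that of $\Gamma'$, because a connected group has no proper closed subgroup of finite index. The normalizer of $\Theta_H$ is closed and contains this dense subgroup. Thus $\Theta_H$ is a discrete normal subgroup of the connected group $\widetilde H$, and so it is central. Consequently $\widetilde H$, and then $H$, is compact modulo its center. ∎

### 6.3 Construction of the tiling

Take a scheme as in lemma 3 and a window $W$ as in lemma 4. A point $z$ of $Z=(G\times H)/\Gamma$ is a coset, hence a closed discrete subset of $G\times H$. Let $\mathcal Y$ be the set of pairs $(z,S)$ such that
$$z\cap(G\times\operatorname{int}W)\ \subset\ S\ \subset\ z\cap(G\times W).$$
The group $G$ acts on $\mathcal Y$ by left multiplication.

Give $\mathcal Y$ the maximum of a metric on $Z$ and a metric for the Chabauty topology on closed subsets of $G\times H$. Explicitly, $(z_j,S_j)\to(z,S)$ if and only if $z_j=u_jz$ with $u_j\to1$ in $G\times H$, and $u_j^{-1}S_j$ eventually agrees with $S$ on each compact set. The two inclusions pass to such limits, so $\mathcal Y$ is compact.

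Let $Y\subset\mathcal Y$ be a minimal subset. The action of $G$ on $Z$ is minimal, since $\Gamma_H$ is dense. Hence the projection $\pi:Y\to Z$ is onto.

**Proposition 3.** *The map $\pi$ is thin. Moreover, $Y$ maps continuously and equivariantly onto the hull $\Omega$ of a repetitive tiling of $X$ with FLC.*

*Proof.* Fix $\varepsilon>0$. By compactness of the Chabauty space, there is a compact set $Q_0\subset G$ such that closed sets which agree on $Q_0\times H$ are less than $\varepsilon/2$ apart.

By lemma 4 and the injectivity of $\Gamma\to H$, the set $z\cap(G\times\partial W)$ consists of at most $n$ points $(g_i,h_i)$. All the sets $S$ over $z$ agree away from these points. So if $\pi^{-1}(g^{-1}z)$ has diameter at least $\varepsilon$, then $g^{-1}g_i\in Q_0$ for some $i$, that is, $g\in g_iQ_0^{-1}$. This proves thinness.

For $(z,S)\in Y$, let $D(S)=\{go:(g,h)\in S\}\subset X$. Every $z$ meets $G\times\operatorname{int}W$, by density of $\Gamma_H$. Since $Z$ is compact, every $z$ meets $Q_1\times\operatorname{int}W$ for a fixed compact set $Q_1$. Applying this to the translates of $z$ shows that the sets $D(S)$ are uniformly relatively dense.

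If $(g,h),(g',h')\in S$ and $d(go,g'o)\le r$, then $(g^{-1}g',h^{-1}h')$ lies in the intersection of $\Gamma$ with a compact set that depends only on $r$. So $D(S)$ has finitely many configurations of each diameter, up to $G$. Its Voronoi tiling, punctured by $D(S)$, thus has FLC.

By the description of convergence above, this tiling depends continuously on $(z,S)$, and the dependence is equivariant. The image $\Omega$ of $Y$ is compact and minimal, so it is the hull of each of its elements. ∎

**Proof of theorem 3.** Suppose that a connected cover $\Omega_1\to\Omega$ of degree $m$ is homotopy equivalent to a Cantor bundle. By remark 1 and proposition 1, it has a coupling for a connected finite covering group $G_1$ of $G$. The quotient of $G_1$ by a maximal compact subgroup is again $X$, which has dimension at least $2$. The map $\pi$ is also thin for $G_1$.

The orderings of the fibers of $\Omega_1\to\Omega$ form an equivariant bundle over $\Omega$, with the symmetric group on $m$ letters as structure group. Let $Y'$ be its pull-back to $Y$. Taking the first point of an ordering maps $Y'$ equivariantly to $\Omega_1$, so $Y'$ has a coupling.

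By theorem 6, $Y'=Y\times_ZZ'$ for a finite cover $Z'$ of $Z$ on which $G_1$ acts. The fibers of $Y'\to Z'$ are the sets $\pi^{-1}(z)\times\{z'\}$, so this map is thin. By theorem 6 again, $Z'$ has a coupling. Theorem 7 then shows that $H$ is compact modulo its center, contrary to the choice of the scheme. ∎

## 7. Proof of theorem 4

The implication (iii)⇒(i) is trivial.

Assume (ii), and let $C$ be the fiber over the coset $\Delta$. Then $\Omega=G\times_\Delta C$ is a bundle over $G/\Delta$ with fiber $C$. In a box $U\times T$ with $U$ small, $C$ meets each set $Ut$ at most once. Thus $C$ locally injects continuously into $T$. Being compact, it is totally disconnected. This proves (iii).

Assume (i). Let $\widehat\Omega$ be the coupling given by proposition 1, with group $\Lambda$ and with the maps $\ell$ and $\varphi_x$ of lemma 6. Fix a quasi-isometry $j:\Lambda\to X$, and let $I$ be the full isometry group of $X$. By theorem 8(ii), there are a constant $c$ and unique elements $b(x),\rho(\lambda)\in I$ such that
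$$d\bigl(j\varphi_x(u),\,b(x)uo\bigr)\le c,\qquad d\bigl(j(\lambda\lambda'),\,\rho(\lambda)j(\lambda')\bigr)\le c$$
for all $x\in\widehat\Omega$, $u\in G$ and $\lambda,\lambda'\in\Lambda$.

By uniqueness, $\rho$ is a homomorphism. Taking $\lambda'=1$ shows that $\Delta'=\rho(\Lambda)$ is discrete and cocompact in $I$. The identities $\varphi_{gx}(u)=\varphi_x(g^{-1}u)$ and $\varphi_{\lambda x}=\lambda\varphi_x$ give
$$b(gx)=b(x)g^{-1},\qquad b(\lambda x)=\rho(\lambda)b(x). \tag{3}$$

To see that $b$ is continuous, let $x_k\to x$. Let $D^+$ be a compact neighborhood of the closure of $\ell^{-1}(1)$. For each $u\in G$, the point $u^{-1}x_k$ eventually lies in $\varphi_x(u)D^+$. Then $\varphi_x(u)^{-1}\varphi_{x_k}(u)$ lies in the finite set $\ell(D^+)$. Hence
$$\limsup_k\ d\bigl(b(x_k)uo,\,b(x)uo\bigr)\le c',$$
with $c'$ independent of $u$. The sequence $b(x_k)$ is therefore relatively compact in $I$. Each of its limit points is at bounded distance from $b(x)$, and so equals $b(x)$.

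By (3), the map $x\mapsto b(x)^{-1}\Delta'$ descends to a continuous equivariant map $\Omega\to I/\Delta'$. As $\Omega$ is connected, its image lies in one component. This component is a $G$-orbit $G/\Delta$, with $\Delta$ a cocompact lattice of $G$. This proves (ii). ∎

## 8. Appendix: a reminder on quasi-isometries

The group $G$ is given a left invariant Riemannian metric, and finitely generated groups are given word metrics.

Let $\widehat Y\to Y$ be a coupling with group $\Lambda$. Since $Y$ is compact, there is a relatively compact set $D\subset\widehat Y$ that meets each $\Lambda$-orbit exactly once. Define $\ell:\widehat Y\to\Lambda$ by $x\in\ell(x)D$. Then $\ell(\lambda x)=\lambda\ell(x)$, and $\ell$ takes finitely many values on each compact set. The next lemma is a form of Gromov's criterion [Gr93, 0.2.C].

**Lemma 6.** *The group $\Lambda$ is finitely generated. The maps $\varphi_x:G\to\Lambda$ given by $\varphi_x(g)=\ell(g^{-1}x)$ are quasi-isometries, with constants independent of $x\in\widehat Y$.*

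*Proof.* The point $y=\varphi_x(g)^{-1}g^{-1}x$ lies in $D$, and
$$\varphi_x(g)^{-1}\varphi_x(gu)=\ell(u^{-1}y).$$
If $u$ stays in a compact set, this element stays in a finite set. Conversely, if it stays in a finite set $S$, then $u^{-1}D$ meets $SD$, so $u$ stays in a compact set by properness.

Choose a compact set $D'$ with $GD'=\widehat Y$. For each $\lambda\in\Lambda$ there is $g\in G$ with $g^{-1}\lambda^{-1}x\in D'$, and then $\varphi_x(g)\in\lambda\,\ell(D')$.

The maps $\varphi_x$ are thus coarse equivalences, with bounds independent of $x$. Since $G$ is a geodesic space, $\Lambda$ is finitely generated and these maps are quasi-isometries, with constants that depend only on the bounds [CH16, chapters 3 and 4]. ∎

The following two classical rigidity theorems were used.

**Theorem 8.**

*(i) ([Gr81, Pa83], see also [Sh04].) A finitely generated group quasi-isometric to $\mathbb R^d$ has a subgroup of finite index isomorphic to $\mathbb Z^d$.*

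*(ii) ([Pa89, KL97].) Let $X$ be as in theorem 4. Every quasi-isometry of $X$ is at bounded distance from a unique isometry. The bound depends only on $X$ and on the constants of the quasi-isometry.*
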